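\documentclass{amsart}

\usepackage[english]{babel}
\usepackage[margin=95pt]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Linear Relations between Conjugates in Primitive Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An algebraic number can be the sum of two of its conjugates, but it has remained open whether such a number can generate a field with no non-trivial subfields. In 2010, Lalande ruled this out for many Galois groups, and in all degrees up to $50$. We construct an example by means of the parities of Latin squares. We then determine exactly which three-term relations, additive or multiplicative, occur between conjugates in such fields, and show that the cycle relations of any oriented graph occur there as well.
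\end{abstract}

\maketitle

\section{Introduction}

Let $\alpha$ be a non-zero algebraic number and let $\alpha_1,\ldots,\alpha_n$ be conjugates of $\alpha$ over $\QQ$. By a \emph{linear relation} between them we mean an identity
\begin{equation}\label{relation}
a_1\alpha_1+\cdots+a_n\alpha_n=0,
\end{equation}
where $a_1,\ldots,a_n$ are non-zero integers without a common factor. In 1986, Smyth \cite{smyth} observed that \eqref{relation} forces two conditions on the coefficients: no $|a_i|$ exceeds the sum of the others, and every prime fails to divide at least two of the $a_i$. He conjectured that these conditions suffice for the existence of $\alpha$, and this was proved by Ellenberg and Hardt \cite{eh} in 2025.

Much less is known once the field $\QQ(\alpha)$ is restricted. The possible relations are governed by the action of the Galois group on the conjugates; see Dixon \cite{dixon} and Girstmair \cite{gir99} for the general theory. The most studied case is the relation
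\begin{equation}\label{galois}
\alpha_1=\alpha_2+\alpha_3,
\end{equation}
together with its multiplicative form $\alpha_1=\alpha_2\alpha_3$, which goes back to a question of Browkin and a sextic example of Schinzel. Drmota and Ska{\l}ba \cite{ds} treated abelian fields. Girstmair \cite{gir06}, \cite{gir07} realised \eqref{galois} for the regular actions of many groups, including all non-abelian finite simple groups, and Oesterl\'e (in the appendix to \cite{lalande}) did so for every group of order divisible by $6$.

In all of these examples, $\QQ(\alpha)$ has non-trivial subfields. A number field is called \emph{primitive} if its only proper subfield is $\QQ$, or equivalently if the Galois group permutes the conjugates of a generator primitively. Relations in the primitive case were studied by Girstmair \cite{gir99}. Lalande \cite{lalande} proved that \eqref{galois} is impossible for many primitive groups, among them all those of degree at most $50$. As far as we know, it has been open whether \eqref{galois} is possible for any primitive group at all. Our first result shows that it is.

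\begin{theorem}\label{example}
Let $\theta_{ij}$, $0\le i,j\le 5$, be the roots of $x^{36}-x-1$, arranged in any order, and let $\Delta$ be the discriminant of this polynomial. Then
\[
\alpha=\sqrt{\Delta}\,\Bigg(\sum_{i=0}^5\Big(\sum_{j=0}^5\theta_{ij}\Big)^2-\sum_{j=0}^5\Big(\sum_{i=0}^5\theta_{ij}\Big)^2\Bigg)
\]
generates a primitive field, of degree $36!/(2\cdot 720^2)$, and has three distinct conjugates satisfying \eqref{galois}.
\end{theorem}

This example is the main step in a complete description of the three-term relations in primitive fields. Infinitely many triples satisfy Smyth's conditions, for instance $(3,4,5)$. Up to order and overall sign, exactly two of them occur between distinct conjugates in a primitive field.

\begin{theorem}\label{threeterm}
Let $a,b,c$ be non-zero integers without a common factor. The following are equivalent:
\begin{enumerate}[(i)]
\item some generator of a primitive field has distinct conjugates with $a\alpha_1+b\alpha_2+c\alpha_3=0$;
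\item some generator of a primitive field, no positive power of which is rational, has distinct conjugates with $\alpha_1^a\alpha_2^b\alpha_3^c=1$;
\item $|a|=|b|=|c|=1$.
\end{enumerate}
\end{theorem}

The construction also produces longer relations, and whole systems of them. By an \emph{oriented graph} we mean a finite directed graph without loops in which any two vertices are joined by at most one arc. A \emph{flow} on it is a family of integers $a_e$, indexed by the arcs, such that at every vertex the sum over the incoming arcs equals the sum over the outgoing arcs.

\begin{theorem}\label{graphs}
Let $D$ be an oriented graph. There exist a primitive field $K$, an algebraic integer $\alpha$ and a unit $\varepsilon$ with $K=\QQ(\alpha)=\QQ(\varepsilon)$, and distinct embeddings $\sigma_e\colon K\to\RR$ indexed by the arcs of $D$, such that for every family of integers $(a_e)$,
\[
\sum_e a_e\,\sigma_e(\alpha)=0
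\quad\Longleftrightarrow\quad
\prod_e\sigma_e(\varepsilon)^{a_e}=1
\quad\Longleftrightarrow\quad
(a_e)\text{ is a flow on }D.
\]
\end{theorem}

Taking for $D$ a suitably oriented cycle, we find that every relation \eqref{relation} with $n\ge3$ and all $a_i=\pm1$ holds between distinct conjugates in some primitive field.

The idea of the proofs is as follows. The differences $\beta-\beta'$ of conjugate numbers satisfy \eqref{galois} for a trivial reason, but in general the field $\QQ(\beta-\beta')$ has the proper subfield $\QQ(\beta)$. After a twist by the sign character, it becomes possible for an automorphism to exchange the two terms and yet fix their difference. We arrange this in such a way that the stabiliser of the difference is a maximal subgroup. The signs which then appear in the relations are parities of Latin squares. These parities, and the graphs and tournaments that they define, have been studied in design theory by Glynn and Byatt \cite{gb} and by Franceti\'c, Herke and Wanless \cite{fhw}. We prove the facts about them that we need.

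\section{Preliminaries}\label{prelim}

Let $L/\QQ$ be a Galois extension with group $G$, and let $\alpha\in L$ be irrational. By Galois theory, $\QQ(\alpha)$ is primitive if and only if the stabiliser of $\alpha$ is a maximal subgroup of $G$. Equivalently, the only $G$-invariant equivalence relations on the set of conjugates of $\alpha$ are equality and the relation with a single class.

\subsection{Reduction Modulo a Prime}\label{reduction}

We begin with the necessity of condition (iii) in Theorem \ref{threeterm}.

\begin{lemma}\label{modp}
Let a finite group $G$ act linearly on a free abelian group $\Lambda$. Suppose that $\Lambda$ is generated by an orbit $O$ with at least three elements, on which $G$ acts primitively. Then, for every prime $p$, any two distinct elements of $O$ are linearly independent in $\Lambda/p\Lambda$.
\end{lemma}

\begin{proof}
An orbit in a lattice of rank at most one has at most two elements, so $\Lambda/p\Lambda$ has dimension at least two over $\FF_p$. If one element of $O$ lay in $p\Lambda$, then all of them would, which is impossible since $O$ generates $\Lambda$. Each element of $O$ therefore spans a line in $\Lambda/p\Lambda$. Spanning the same line is a $G$-invariant equivalence relation on $O$. It has more than one class, because the image of $O$ spans $\Lambda/p\Lambda$. By primitivity, it is equality.
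\end{proof}

Suppose that $\QQ(\alpha)$ is primitive of degree at least three, and that \eqref{relation} holds with distinct conjugates. We apply Lemma \ref{modp} to the additive group generated by all the conjugates of $\alpha$. The reduction of \eqref{relation} modulo a prime $p$ has at least one non-zero coefficient, and by the lemma it cannot have exactly one or two. Thus \emph{every prime fails to divide at least three of the $a_i$}. For $n=3$, this is the implication (i)$\Rightarrow$(iii) of Theorem \ref{threeterm}.

Next, let $\alpha$ be as in (ii), and let $\Lambda$ be the multiplicative group generated by its conjugates, taken modulo roots of unity. If all the conjugates had the same image in $\Lambda$, then some positive power of $\alpha$ would be rational. By primitivity, their images are therefore distinct. Lemma \ref{modp} applies again, and gives (ii)$\Rightarrow$(iii).

\subsection{Grids and Their Signs}\label{grids}

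From now on, $m\ge6$ is an integer with
\[
m\equiv2\pmod 4,
\]
and $R$ is a set with $m$ elements. We put $\Omega=R\times R$ and $G=\Sym(\Omega)$, and we let $X_0,Y_0\colon\Omega\to R$ be the two projections. Their fibres are the \emph{rows} and the \emph{columns} of $\Omega$. For any map $X\colon\Omega\to R$, write $[X]$ for the partition of $\Omega$ into the fibres of $X$. Let $\PP$ be the set of partitions of $\Omega$ into $m$ parts of size $m$. The group $G$ acts transitively on $\PP$, and $g[X]=[X\circ g^{-1}]$.

Let $H$ be the stabiliser in $G$ of the unordered pair $\{[X_0],[Y_0]\}$. It is the wreath product $S_m\wr S_2$, of order $2(m!)^2$, and is generated by the permutations
\[
(x,y)\longmapsto(\sigma x,\tau y)\quad(\sigma,\tau\in\Sym(R))
\qquad\text{and}\qquad
\iota\colon(x,y)\longmapsto(y,x).
\]
A permutation of the first kind has sign $(\sgn\sigma\,\sgn\tau)^m=1$. The permutation $\iota$ is a product of $m(m-1)/2$ transpositions, so it is odd. These two facts are the reason for our congruence condition on $m$.

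The following lemma is a special case of results of Jones and Soomro \cite{js} and of Liebeck, Praeger and Saxl \cite{lps}. We include a short proof, which for $m\ge10$ uses only a classical averaging argument of Bochert.

\begin{lemma}\label{maximal}
The subgroup $H$ is maximal in $G$.
\end{lemma}

\begin{proof}
Join two points of $\Omega$ when they lie in a common row or column. The maximal cliques of this graph are the rows and the columns, and two of them are disjoint exactly when they are of the same kind. Hence its automorphism group is $H$. Moreover, $H$ is transitive on the ordered pairs of adjacent points, and on the ordered pairs of distinct non-adjacent points. It follows that any subgroup $M$ of $G$ which properly contains $H$ is doubly transitive. Since $\iota$ is odd, it suffices to show that such an $M$ contains the alternating group.

Suppose first that $m\ge10$, and put $N=m^2$. Let $g\in M$ be a non-trivial element, let $S$ be the set of points that it moves, and assume that $s=|S|<N$. Choose $u\in S$ and put $v=g(u)$. Let $g'$ be a uniformly random $M$-conjugate of $g$, and let $S'$ be the set of points that it moves. By double transitivity, for every point $w\ne u$ we have
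\[
\Pr(u\in S',\ v\notin S')=\frac{s(N-s)}{N(N-1)},
\qquad
\Pr(u\in S',\ w\in S')=\frac{s(s-1)}{N(N-1)}.
\]
Conditioning on the first event and summing over the $s-2$ points $w\in S\setminus\{u,v\}$, we find a conjugate $g'$ such that $u\in S'$, $v\notin S'$ and
\[
|S\cap S'|\le1+F(s),\qquad\text{where}\quad F(s)=\frac{(s-1)(s-2)}{N-s}.
\]
As $g$ does not preserve $S'$, it does not commute with $g'$. Their commutator is thus a non-trivial even element of $M$, and it moves at most $3|S\cap S'|$ points.

The function $F$ is increasing for $2\le s<N$, and
\[
F(2m)<5,\qquad F(15)\le\tfrac{182}{85}<3,\qquad F(9)\le\tfrac{56}{91}<1.
\]
We start with the interchange of two rows, which moves $2m$ points, and take commutators three times in this way. We obtain non-trivial even elements of $M$ which move at most $15$, at most $9$ and at most $3$ points, respectively. So $M$ contains a $3$-cycle. Being primitive, it then contains the alternating group \cite[\S3.3]{dm}.

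For $m=6$ we use the list of doubly transitive groups \cite[\S7.7]{dm}. The only one of degree $36$, other than $A_{36}$ and $S_{36}$, is $\mathrm{Sp}_6(\FF_2)$. Its order $2^9\cdot3^4\cdot5\cdot7$ is not divisible by $25$, whereas the order of $H$ is.
\end{proof}

We call two maps $X,Y\colon\Omega\to R$ \emph{orthogonal} if the map
\[
(X,Y)\colon\Omega\longrightarrow\Omega,\qquad\omega\longmapsto\big(X(\omega),Y(\omega)\big)
\]
is a permutation. In that case $[X]$ and $[Y]$ are distinct elements of $\PP$, and we write $s(X,Y)$ for the sign of this permutation. Since $\iota$ is odd, we have
\begin{equation}\label{antisym}
s(Y,X)=-s(X,Y).
\end{equation}

Let $V$ be a $G$-module, written additively. A family $(\beta_P)_{P\in\PP}$ of elements of $V$ will be called \emph{twisted} if
\[
g\beta_P=\sgn(g)\,\beta_{gP}\qquad\text{for all }g\in G\text{ and }P\in\PP.
\]
We abbreviate $\beta_{[X]}$ to $\beta_X$.

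\begin{lemma}\label{twist}
Let $(\beta_P)$ be a twisted family, and put $\alpha=\beta_{X_0}-\beta_{Y_0}$. If $X$ and $Y$ are orthogonal and $g=(X,Y)^{-1}$, then
\begin{equation}\label{conjugate}
g\alpha=s(X,Y)\,(\beta_X-\beta_Y).
\end{equation}
If $\alpha$ is not fixed by all of $G$, then its stabiliser is $H$, and different unordered pairs $\{[X],[Y]\}$ give different elements \eqref{conjugate}.
\end{lemma}

\begin{proof}
We have $X_0\circ g^{-1}=X$, $Y_0\circ g^{-1}=Y$ and $\sgn(g)=s(X,Y)$, which proves \eqref{conjugate}. The generators of $H$ of the first kind are even and fix $[X_0]$ and $[Y_0]$, while $\iota$ is odd and interchanges them. So $H$ fixes $\alpha$. If $G$ does not, then the stabiliser is exactly $H$, by Lemma \ref{maximal}. In this case $g\alpha$ determines the coset $gH$, and hence the pair $\{g[X_0],g[Y_0]\}$.
\end{proof}

We shall need twisted families in number fields. There are totally real Galois extensions of $\QQ$ with group $S_N$ for every $N$. To obtain one, take $\prod_{j=1}^N(x-jT)$ with $T$ a large integer, and alter its lower coefficients by bounded amounts so that it has the usual factorisation types modulo three fixed primes.

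\begin{lemma}\label{families}
Let $L/\QQ$ be a totally real Galois extension with group $G$. Then the additive group $\mathcal{O}_L$ contains a linearly independent twisted family, and the multiplicative group $\mathcal{O}_L^\times$ contains a multiplicatively independent one.
\end{lemma}

\begin{proof}
For $P\in\PP$, put
\[
\lambda_P=\sum_{g\,:\;g[X_0]=P}\sgn(g)\,g\in\ZZ[G].
\]
These elements form a twisted family in the left module $\ZZ[G]$. They have disjoint non-empty supports, so they are linearly independent. If the algebraic integer $\theta$ generates a normal basis of $L$, then the numbers $\lambda_P\theta$ give the first family.

By Minkowski's theorem on units \cite[Chapter 3]{nark}, there is a unit $\eta$ of $L$ whose conjugates generate a group of rank $|G|-1$. The kernel of the homomorphism of $G$-modules $\ZZ[G]\to\mathcal{O}_L^\times$, $\lambda\mapsto\eta^\lambda$, therefore consists of multiples of $\sum_{g\in G}g$. The stabiliser of $[X_0]$ contains a transposition, so the coefficients of each $\lambda_P$ add up to zero. Hence the span of the $\lambda_P$ meets this kernel trivially, and the units $\eta^{\lambda_P}$ give the second family.
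\end{proof}

For either of these families, the element $\alpha$ of Lemma \ref{twist} generates a primitive field. Indeed, a transposition of two points in one column fixes $[Y_0]$ and moves $[X_0]$, so by independence it does not fix $\alpha$.

\section{Relations between Three Conjugates}

In this section we prove Theorem \ref{example} and complete the proof of Theorem \ref{threeterm}. We take $R=\ZZ/m\ZZ$. A map $\Omega\to R$ is orthogonal to both $X_0$ and $Y_0$ exactly when it is a Latin square, and we shall use two such squares.

The first is $Z(x,y)=x+y$. On the row with index $x$, the permutation $(X_0,Z)$ acts as the $x$th power of a cycle of even length $m$. Its sign is therefore $(-1)^{0+1+\cdots+(m-1)}=-1$. The same computation applies to the columns, so
\begin{equation}\label{signZ}
s(X_0,Z)=-1,\qquad s(Z,Y_0)=-1.
\end{equation}

The second is obtained from $Z$ by a cycle switch, a standard operation on Latin squares \cite{wanless}. Let $\pi\in G$ interchange $(0,y)$ and $(2,y)$ for each even $y$, and fix all other points. We put $W=Z\circ\pi$. For $m=6$, the two squares are
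\[
Z=\begin{pmatrix}
0&1&2&3&4&5\\ 1&2&3&4&5&0\\ 2&3&4&5&0&1\\ 3&4&5&0&1&2\\ 4&5&0&1&2&3\\ 5&0&1&2&3&4
\end{pmatrix},
\qquad
W=\begin{pmatrix}
\mathbf2&1&\mathbf4&3&\mathbf0&5\\ 1&2&3&4&5&0\\ \mathbf0&3&\mathbf2&5&\mathbf4&1\\ 3&4&5&0&1&2\\ 4&5&0&1&2&3\\ 5&0&1&2&3&4
\end{pmatrix}.
\]
We have $(W,Y_0)=(Z,Y_0)\circ\pi$, and $\pi$ is odd because it is a product of $m/2$ transpositions. We also have $(X_0,W)=(X_0,Z)\circ\rho$, where $\rho$ sends $(0,y)$ to $(0,y+2)$ and $(2,y)$ to $(2,y-2)$ for each even $y$, and fixes all other points. The permutation $\rho$ is even, because it is a product of two cycles of the same length. Thus $W$ is a Latin square, and
\begin{equation}\label{signW}
s(X_0,W)=-1,\qquad s(W,Y_0)=1.
\end{equation}

Now let $(\beta_P)$ be any twisted family, and let $\alpha=\beta_{X_0}-\beta_{Y_0}$. By \eqref{conjugate}, \eqref{signZ} and \eqref{signW}, each bracket in the identities
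\begin{gather}
(\beta_{X_0}-\beta_{Y_0})+(\beta_{Y_0}-\beta_Z)+(\beta_Z-\beta_{X_0})=0,\label{cyclic}\\
(\beta_W-\beta_{Y_0})=(\beta_W-\beta_{X_0})+(\beta_{X_0}-\beta_{Y_0})\label{transitive}
\end{gather}
lies in the $G$-orbit of $\alpha$. If $\alpha$ is not fixed by $G$, then by Lemma \ref{twist} the three brackets in each identity are distinct.

Up to order and overall sign, a triple with entries $\pm1$ is either $(1,1,1)$ or $(1,-1,-1)$. Applying \eqref{cyclic} and \eqref{transitive} to the first family of Lemma \ref{families}, we obtain the implication (iii)$\Rightarrow$(i) of Theorem \ref{threeterm}. For the second family, $\alpha$ is a unit of infinite order, so no positive power of it is rational, and we obtain (iii)$\Rightarrow$(ii). Together with Section \ref{reduction}, this proves Theorem \ref{threeterm}.

We turn to Theorem \ref{example}, for which $m=6$. The polynomial $x^{36}-x-1$ has Galois group $S_{36}$, by a theorem of Osada \cite{osada}. We index its roots by $\Omega$, and identify the Galois group with $G$ so that $g\theta_\omega=\theta_{g\omega}$. For $P\in\PP$, put
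\[
\xi_P=\sum_{B\in P}\Big(\sum_{\omega\in B}\theta_\omega\Big)^2,
\qquad
\beta_P=\sqrt{\Delta}\,\xi_P.
\]
Since $g\xi_P=\xi_{gP}$ and $g\sqrt\Delta=\sgn(g)\sqrt\Delta$, this is a twisted family. The number in Theorem \ref{example} is $\alpha=\beta_{X_0}-\beta_{Y_0}$, so it only remains to show that $\alpha$ is irrational.

If $\alpha$ were rational, then \eqref{transitive} would give $\alpha=2\alpha$, and hence $\xi_{[X_0]}=\xi_{[Y_0]}$. The transposition of $(0,0)$ and $(1,0)$ fixes $\xi_{[Y_0]}$, so it would fix $\xi_{[X_0]}$ too. On expanding the squares, this says that
\[
2\,(\theta_{00}-\theta_{10})\sum_{j=1}^5(\theta_{0j}-\theta_{1j})=0.
\]
The sum must then vanish, and so must its image under the transposition of $(0,1)$ and $(1,1)$. Subtracting one from the other gives $\theta_{01}=\theta_{11}$, which is false. Therefore $\QQ(\alpha)$ is primitive of degree $[G:H]=36!/(2\cdot720^2)$, and \eqref{transitive} is the required relation. This proves Theorem \ref{example}.

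\subsection{Restrictions on the Galois Group}

Two elementary observations help to explain why \eqref{galois} fails for the most familiar primitive groups. We claim no novelty for them; see \cite{gir99} and \cite{lalande} for obstructions to this relation. Suppose that $\QQ(\alpha)$ is primitive and that \eqref{galois} holds with distinct conjugates, and let $\Lambda$ be the additive group generated by all the conjugates.

First, the degree of $\alpha$ is not a power of a prime $p$. Otherwise a Sylow $p$-subgroup of the Galois group would be transitive on the conjugates. It would also fix a non-zero linear form on $\Lambda/p\Lambda$. This form would take the same non-zero value at every conjugate, contradicting \eqref{galois}. Since a solvable primitive group has prime power degree, $\alpha$ cannot be expressed by radicals.

Second, no automorphism interchanges $\alpha_1$ and $\alpha_2$. Such an automorphism would send $\alpha_3$ to $-\alpha_3$, which Lemma \ref{modp} forbids. This excludes every primitive action in which any two points can be interchanged, such as those of the symmetric groups on subsets of a given size.

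\section{Longer Relations}

A \emph{tournament} on $\{1,\ldots,t\}$ is a choice of signs $\tau_{ij}=-\tau_{ji}$ for $i\neq j$, where $\tau_{ij}=1$ represents an arc from $i$ to $j$. By \eqref{antisym}, any pairwise orthogonal maps $X_1,\ldots,X_t$ define a tournament, with signs $s(X_i,X_j)$. The two squares of the previous section gave the two tournaments on three vertices. For Theorem \ref{graphs} we need all tournaments, and to get them we allow $m$ to grow.

\subsection{Prescribing the Signs}

We use three classical facts.

\begin{enumerate}[(a)]
\item For every $t\ge3$ and all sufficiently large $k$, there exist $t-2$ mutually orthogonal Latin squares of order $k$ (Chowla, Erd\H{o}s and Straus \cite{ces}). Together with the two projections, they give $t$ pairwise orthogonal maps $A^2\to A$, where $|A|=k$.
\item For every $t$, there is a prime $q\equiv3\pmod4$ such that each tournament on $\{1,\ldots,t\}$ is given by the Legendre symbols $\tau_{ij}=\big(\frac{c_j-c_i}{q}\big)$ for some distinct $c_1,\ldots,c_t\in\FF_q$ (Graham and Spencer \cite{gs}). Indeed, for large $q$, Weil's bound allows one to choose the $c_i$ one at a time. We say that the tuple $(c_i)$ \emph{represents} the tournament.
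\item If $q$ is an odd prime, then a matrix $B\in\mathrm{GL}_2(\FF_q)$ permutes $\FF_q^2$ with sign $\big(\frac{\det B}{q}\big)$ (Frobenius and Zolotarev). This holds because $\mathrm{SL}_2(\FF_q)$ is generated by elements of odd order, while $\mathrm{diag}(r,1)$, for a primitive root $r$, is a product of $q$ cycles of length $q-1$.
\end{enumerate}

\begin{lemma}\label{tournament}
Let $(\tau_{ij})$ be a tournament on $\{1,\ldots,t\}$, with $t\ge3$. There exist a set $R$, with $|R|\ge6$ and $|R|\equiv2\pmod4$, and pairwise orthogonal maps $X_1,\ldots,X_t\colon R^2\to R$, such that $s(X_i,X_j)=\tau_{ij}$ for all $i\ne j$.
\end{lemma}

\begin{proof}
By (a), we can choose a set $A$ of size $k\equiv2\pmod4$ and pairwise orthogonal maps $U_1,\ldots,U_t\colon A^2\to A$. The signs $\kappa_{ij}=s(U_i,U_j)$ form a tournament. Take $q$ as in (b). To each $u\in A^2$ we attach a tuple $c(u)\in\FF_q^t$, chosen to represent $(\kappa_{ij})$ for one value of $u$, and to represent $(\tau_{ij})$ for the other $k^2-1$ values.

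Put $R=A\times\FF_q$, so that $|R|=kq\equiv2\pmod4$ and $|R|\ge6$. We identify $R^2$ with $A^2\times\FF_q^2$, and define
\[
X_i(u,x,y)=\big(U_i(u),\;x+c_i(u)\,y\big)\qquad(u\in A^2,\ x,y\in\FF_q).
\]
For $i\ne j$, the map $(X_i,X_j)$ carries the copy of $\FF_q^2$ above $u$ to the copy above $(U_i(u),U_j(u))$, by a linear map of determinant $c_j(u)-c_i(u)\ne0$. It is therefore a permutation. By (c), its sign is
\[
s(X_i,X_j)=\kappa_{ij}^{\,q^2}\prod_{u\in A^2}\left(\frac{c_j(u)-c_i(u)}{q}\right)
=\kappa_{ij}^{\,q^2+1}\,\tau_{ij}^{\,k^2-1}=\tau_{ij},
\]
since $q$ is odd and $k$ is even.
\end{proof}

\subsection{Proof of Theorem \ref{graphs}}

After adding isolated vertices, we may assume that $D$ has vertex set $\{1,\ldots,t\}$ with $t\ge3$. We extend $D$ to a tournament in any way, and take $R$ and $X_1,\ldots,X_t$ from Lemma \ref{tournament}. Let $G$ and $H$ be the corresponding groups of Section \ref{grids}, let $L/\QQ$ be a totally real Galois extension with group $G$, and let $K$ be the fixed field of $H$. This field is primitive, by Lemma \ref{maximal}.

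Let $(\beta_P)$ and $(\gamma_P)$ be the additive and the multiplicative family of Lemma \ref{families}, and put
\[
\alpha=\beta_{X_0}-\beta_{Y_0},\qquad\varepsilon=\gamma_{X_0}/\gamma_{Y_0}.
\]
Both have stabiliser $H$, so $K=\QQ(\alpha)=\QQ(\varepsilon)$. If $e$ is an arc of $D$ from $i$ to $j$, let $\sigma_e$ be the restriction to $K$ of $(X_i,X_j)^{-1}\in G$. Since $s(X_i,X_j)=1$, formula \eqref{conjugate} gives
\[
\sigma_e(\alpha)=\beta_{X_i}-\beta_{X_j},\qquad\sigma_e(\varepsilon)=\gamma_{X_i}/\gamma_{X_j}.
\]
The partitions $[X_1],\ldots,[X_t]$ are distinct, and so the $\sigma_e$ are distinct as well.

Given integers $a_e$, let $b_i$ be the sum of the $a_e$ over the arcs leaving $i$, minus their sum over the arcs entering $i$. Then
\[
\sum_ea_e\,\sigma_e(\alpha)=\sum_{i=1}^tb_i\,\beta_{X_i},
\qquad
\prod_e\sigma_e(\varepsilon)^{a_e}=\prod_{i=1}^t\gamma_{X_i}^{\,b_i}.
\]
As both families are independent, the first expression equals $0$ if and only if all the $b_i$ vanish, and the second equals $1$ under exactly the same condition. This condition says that $(a_e)$ is a flow, and Theorem \ref{graphs} follows.

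\medskip

\textbf{Remark.} Theorem \ref{threeterm} shows that only finitely many three-term relations occur between distinct conjugates in primitive fields. This is false for five terms: applying Theorem \ref{graphs} to two directed triangles with a common arc, we obtain the coefficients $(a,a,b,b,a+b)$ for all coprime positive integers $a$ and $b$. We do not know whether infinitely many four-term relations occur.

We have also not determined the least degree of a primitive field admitting \eqref{galois}. It exceeds $50$ by \cite{lalande}, while the degree in Theorem \ref{example} is about $3.6\times10^{35}$. Finally, our construction depends on the sign character, so it leaves open whether \eqref{galois} is possible for a primitive action of a simple group.

\end{document}
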